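# A short proof of the weighted $L^2$ inequalities for the dyadic square function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bañuelos and Osękowski proved three weighted $L^2$ inequalities for the dyadic square function, with explicit constants, using three Bellman functions of four variables. We derive all three from one estimate that requires no Muckenhoupt condition. That estimate follows from Hölder's inequality and Bonami's two-point inequality. The only other ingredient is a reverse Hölder inequality, which we prove in a few lines. The argument is self-contained and improves all three constants.

## 1. Introduction

Let $h_0=\mathbf 1_{[0,1)},h_1,h_2,\dots$ be the Haar functions on $[0,1)$ in the usual order, normalized so that $|h_k|=\mathbf 1_{I_k}$. Thus $I_0=[0,1)$, and $I_1,I_2,\dots$ is the list of all dyadic subintervals of $[0,1)$. For a real integrable function $f$, put
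$$
\langle f\rangle_I=\frac1{|I|}\int_I f,\qquad a_k(f)=\frac1{|I_k|}\int fh_k,\qquad Sf=\Big(\sum_{k\ge0}a_k(f)^2\,\mathbf 1_{I_k}\Big)^{1/2}.
$$
A *weight* is an integrable function $w>0$ on $[0,1)$. We write $\|f\|_w^2=\int f^2w$, so that
$$
\|Sf\|_w^2=\sum_{k\ge0}|I_k|\,a_k(f)^2\,\langle w\rangle_{I_k}. \tag{1}
$$
For $r>1$, let
$$
[w]_{A_r}=\sup_{I\text{ dyadic}}\ \langle w\rangle_I\,\langle w^{-1/(r-1)}\rangle_I^{\,r-1}.
$$
Taking the supremum over all intervals only increases this quantity, so the following theorem holds with that definition too.

**Theorem.** *Let $[w]_{A_2}<\infty$ and $f\in L^2(w)$. Then*
$$
\|f\|_w^2\le 24\,[w]_{A_2}\,\|Sf\|_w^2, \tag{A}
$$
$$
\|Sf\|_w^2\le 24\,[w]_{A_2}^2\,\|f\|_w^2, \tag{B}
$$
$$
\|Sf\|_w^2\le \inf_{1<r<2}\Big(\frac{r}{2-r}\,[w]_{A_r}\Big)\,\|f\|_w^2. \tag{C}
$$

Here $f$ is integrable by Cauchy–Schwarz, because $w^{-1}$ is integrable.

### Previous results

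Bañuelos and Osękowski [BO, Theorem 1.1] proved these inequalities with larger constants. Theirs are the best explicit constants for the dyadic square function that I know of in the literature.

| | (A) | (B) | (C) |
|---|---|---|---|
| [BO] | $160$ | $128$ | $2r/(2-r)$ |
| This paper | $24$ | $24$ | $r/(2-r)$ |

The powers of $[w]_{A_2}$ in (A) and (B) are optimal and were known before [BO]. The power in (B) is due to Hukovic, Treil and Volberg [HTV]; see also Wittwer [Wt]. For (A), see Petermichl and Pott [PP] and the earlier $A_\infty$ estimate of Wilson [Wi].

The proof in [BO] uses a separate Bellman function for each inequality. In each case it checks that a $3\times3$ matrix of second derivatives is semidefinite. A geometric lemma about a nonconvex domain then converts this infinitesimal information into a dyadic inequality.

There are several other routes to (A) or (B), usually stated with unspecified constants:

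- The good-$\lambda$ method of Chang, Wilson and Wolff gives (A) [CWW, Wi].
- Weighted Haar functions and Carleson embedding reduce either bound to a testing condition, which is then verified separately [DIPTV, IMV].
- Local oscillation decompositions and sparse domination give (B) from a weak $(1,1)$ bound, a stopping-time construction and weighted maximal inequalities [CMP, La, CJQW]. These methods also cover settings not considered here.

### What is new

The main new step is the proof of Lemma 1. It obtains the required dyadic inequality directly, in one line, from the two-point inequality and Hölder's inequality. Estimate (C) is a special case of this lemma. Estimates (A) and (B) both follow from it and the reverse Hölder inequality of Lemma 2.

The proof uses no Hessians, geometric lemma, stopping times, Carleson embedding or weighted maximal inequality. Beyond one-variable calculus, it assumes only Hölder's inequality, Fatou's lemma and Lebesgue's differentiation theorem. We treat only the dyadic theorem of [BO], not its continuous-time analogues.

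Several ideas are borrowed. The two quantities that we telescope are adapted from the Bellman functions in [BO, §§2.2–2.3], although we verify their monotonicity differently. It is also observed in [BO] that (C) and the self-improvement of $A_2$ imply (B) with some constant. The duality between lower and upper estimates comes from [PP]. Telescoping a uniform convexity inequality along a martingale goes back to Pisier [Pi]. The reverse Hölder inequality is classical [CF], and its sharp $A_\infty$ form is in [HPR].

## 2. An inequality with no Muckenhoupt condition

We first recall Bonami's two-point inequality [Bo] and its standard proof. For $1<p<2$ and real $x,y$,
$$
x^2+(p-1)y^2\le\Big(\frac{|x+y|^p+|x-y|^p}{2}\Big)^{2/p}. \tag{2}
$$
The right side is a symmetric function of $|x|$ and $|y|$, and $p-1<1$, so it suffices to treat $|y|\le|x|$. By homogeneity and continuity we may take $x=1$ and $|y|<1$. All the coefficients $\binom p{2j}$ are nonnegative, so
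$$
\frac{(1+y)^p+(1-y)^p}{2}=\sum_{j\ge0}\binom p{2j}y^{2j}\ge1+\frac p2(p-1)y^2\ge\big(1+(p-1)y^2\big)^{p/2}.
$$
The last step is the concavity of $t\mapsto t^{p/2}$. This proves (2).

Given numbers $X_I$ indexed by dyadic intervals and a fixed interval $I$, we write $X_\pm$ for the values on the two halves of $I$. Their average is $\mathbb EX_\pm=\frac12(X_++X_-)$.

**Lemma 1.** *Let $q>1$ and let $u\in L^q$ be a weight. For every integrable $f$,*
$$
\sum_{k\ge0}|I_k|\,\frac{a_k(f)^2}{\langle u^q\rangle_{I_k}^{1/q}}\le\frac{q+1}{q-1}\int\frac{f^2}{u}.
$$

*Proof.* Let $p=2q/(q+1)\in(1,2)$, so that $\frac p2+\frac p{2q}=1$ and $p-1=\frac{q-1}{q+1}$. Put
$$
U_I=\langle u^q\rangle_I^{1/q},\qquad e_I=\langle f\rangle_I^2/U_I .
$$
Fix $I=I_k$ with $k\ge1$. The averages of $f$ on the halves of $I$ are $\langle f\rangle_I\pm a_k(f)$, and $\mathbb EU_\pm^q=U_I^q$. By (2) and Hölder's inequality,
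$$
\langle f\rangle_I^2+(p-1)a_k(f)^2\le\Big(\mathbb E\big[(e_\pm U_\pm)^{p/2}\big]\Big)^{2/p}\le(\mathbb Ee_\pm)\,(\mathbb EU_\pm^q)^{1/q}=U_I\,\mathbb Ee_\pm .
$$
That is, $(p-1)a_k(f)^2/U_I\le\mathbb Ee_\pm-e_I$. Multiply by $|I|$ and sum over all dyadic $I$ with $|I|>2^{-n}$. The right side telescopes, and we get
$$
e_{I_0}+(p-1)\sum_{1\le k<2^n}|I_k|\frac{a_k(f)^2}{U_{I_k}}\le\sum_{|I|=2^{-n}}|I|\,e_I\le\int\frac{f^2}u .
$$
The last inequality holds because $\langle f\rangle_I^2\le\langle f^2/u\rangle_I\langle u\rangle_I\le\langle f^2/u\rangle_I\,U_I$.

Since $e_{I_0}=a_0(f)^2/U_{I_0}$ and $p-1<1$, letting $n\to\infty$ proves the lemma. ∎

## 3. A reverse Hölder inequality

**Lemma 2.** *Let $u$ be a weight with $Q=[u]_{A_2}<\infty$, and let $\varepsilon=1/(6Q-2)$. For every dyadic interval $J$,*
$$
\langle u^{1+\varepsilon}\rangle_J\le\big(2\langle u\rangle_J\big)^{1+\varepsilon}.
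$$

*Proof.* Let $m_I=\langle u\rangle_I$ and $b_I=1/\langle u^{-1}\rangle_I$ be the arithmetic and harmonic means of $u$ on $I$. Then $m_I/Q\le b_I\le m_I$. In particular $Q\ge1$ and $0<\varepsilon\le\frac14$. Put
$$
\Phi_I=(2m_I-b_I)^{1-\varepsilon}\,b_I^{2\varepsilon}.
$$
We claim that $\mathbb E\Phi_\pm\le\Phi_I$ for every $I$.

Write $m=m_I$, $b=b_I$ and $s=\mathbb Eb_\pm$. Since $b$ is the harmonic mean of $b_+$ and $b_-$, we have $b\le s\le m$ and $b_+b_-=sb$. Hence
$$
\mathbb Eb_\pm^2=s(2s-b)\le s^3/b,
$$
the inequality being $(s-b)^2\ge0$. Hölder's inequality now gives
$$
\mathbb E\Phi_\pm\le(2m-s)^{1-\varepsilon}(\mathbb Eb_\pm^2)^{\varepsilon}\le(2m-s)^{1-\varepsilon}s^{3\varepsilon}\,b^{-\varepsilon}. \tag{3}
$$
On $(0,2m)$, the function $t\mapsto(2m-t)^{1-\varepsilon}t^{3\varepsilon}$ has logarithmic derivative $\frac{3\varepsilon}t-\frac{1-\varepsilon}{2m-t}$. It therefore decreases for
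$$
t\ge\frac{6\varepsilon m}{1+2\varepsilon}=\frac mQ .
$$
As $m/Q\le b\le s$, replacing $s$ by $b$ can only increase the right side of (3). The result is $\Phi_I$, which proves the claim.

Iterating the claim, we obtain for all large $n$
$$
\sum_{I\subset J,\ |I|=2^{-n}}|I|\,\Phi_I\le|J|\,\Phi_J\le|J|\,(2m_J)^{1+\varepsilon}.
$$
For almost every $x$, both $m_I$ and $b_I$ tend to $u(x)$ as $I$ shrinks to $x$, so $\Phi_I\to u(x)^{1+\varepsilon}$. Fatou's lemma finishes the proof. ∎

## 4. Proof of the Theorem

**Proof of (C).** Fix $r\in(1,2)$ with $[w]_{A_r}<\infty$. Take $u=w^{-1}$ and $q=1/(r-1)$. Then
$$
\langle w\rangle_I\le\frac{[w]_{A_r}}{\langle u^q\rangle_I^{1/q}}\qquad\text{and}\qquad\frac{q+1}{q-1}=\frac r{2-r},
$$
so (C) follows from (1) and Lemma 1.

**A common estimate for (A) and (B).** Let $Q=[w]_{A_2}=[w^{-1}]_{A_2}$, and let $u$ be either $w$ or $w^{-1}$. Take $q=1+1/(6Q-2)$, so that $\frac{q+1}{q-1}=12Q-3$. Lemma 2 says that $\langle u^q\rangle_I^{1/q}\le2\langle u\rangle_I$. Thus Lemma 1 gives, for every integrable $g$,
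$$
\sum_{k\ge0}|I_k|\,\frac{a_k(g)^2}{\langle u\rangle_{I_k}}\le24\,Q\int\frac{g^2}u . \tag{4}
$$

**Proof of (B).** Insert $\langle w\rangle_I\le Q/\langle w^{-1}\rangle_I$ into (1), and apply (4) with $u=w^{-1}$ and $g=f$.

**Proof of (A).** Let $f_n=\sum_{k<2^n}a_k(f)h_k$. This function is bounded, so $g=f_nw$ is integrable and $\int g^2/w=\|f_n\|_w^2<\infty$. By Cauchy–Schwarz, (1), and (4) with $u=w$,
$$
\begin{aligned}
\|f_n\|_w^2=\int f_ng&=\sum_{k<2^n}|I_k|\,a_k(f)\,a_k(g)\\
&\le\|Sf\|_w\Big(\sum_{k\ge0}|I_k|\frac{a_k(g)^2}{\langle w\rangle_{I_k}}\Big)^{1/2}\le(24Q)^{1/2}\,\|Sf\|_w\,\|f_n\|_w .
\end{aligned}
$$
Hence $\|f_n\|_w^2\le24Q\|Sf\|_w^2$. On each dyadic interval $I$ of length $2^{-n}$ we have $f_n=\langle f\rangle_I$, so $f_n\to f$ almost everywhere. Fatou's lemma gives (A). ∎
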